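\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.3in]{geometry}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\bounce}{bounce}
\DeclareMathOperator{\sort}{sort}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\newcommand{\scr}{\mathrm{sc}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Hn}{\mathbf H^n_0}
\newcommand{\dd}{\,\mathrm d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{$q,t$-Catalan Measures by Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

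\begin{document}
\maketitle

\begin{abstract}
Cavey proved that the rescaled higher $q,t$-Catalan numbers converge to the $q,t$-Catalan measures. We deduce this theorem, with an explicit error bound, from the fact that rounding down a continuous Dyck path gives an $m$-Dyck path. A one-variable induction shows that the dinv and bounce descriptions of the limit agree. We also prove the geometric form of the theorem, which identifies the limit with the Duistermaat-Heckman measure of the punctual Hilbert scheme, without the shuffle theorem. The same argument shows directly that the measures are symmetric.
\end{abstract}

\section{Introduction}

The higher $q,t$-Catalan numbers of Garsia and Haiman \cite{GH} have a combinatorial form, due to Loehr \cite{L}, as sums over the set $\mathcal D^{(m)}_n$ of $m$-Dyck paths of height $n$:
\[ C^{(m)}_n(q,t)=\sum_{D\in\mathcal D^{(m)}_n}q^{\dinv_m(D)}t^{\area_m(D)}. \]
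To study their coefficients for fixed $n$ and large $m$, one forms the measures
\[ \nu_n^{(m)}=\frac1{m^{n-1}}\sum_{D\in\mathcal D^{(m)}_n}\delta_{(\dinv_m(D)/m,\ \area_m(D)/m)}. \]

Cavey \cite{C} described their limit using continuous Dyck paths, whose east steps may have any real length. These paths are parametrized by a polytope $A_n\subseteq\R^{n-1}$ and carry real-valued area, dinv, and bounce statistics. The \textit{$q,t$-Catalan measure} $\mu_n$ is the image of Lebesgue measure on $A_n$ under $(\dinv,\area)$, or equally under $(\area,\bounce)$. The main result of \cite{C} is the following.

\begin{theorem}\label{intro:limit}
For every $n\ge1$, the measures $\nu_n^{(m)}$ converge weakly to $\mu_n$ as $m\to\infty$.
\end{theorem}

The only earlier proof we know is Cavey's. It views $m$-Dyck paths as lattice points of a dilate of $A_n$, reduces to uniformly continuous test functions, replaces the discrete statistics by the continuous ones using a polynomial count of the lattice points, and then appeals to the convergence of Riemann sums over a polytope. We keep the lattice points and the termwise comparison of statistics, but map in the opposite direction, sending a real vector $a$ to $\lfloor ma\rfloor$. The vectors that round to an $m$-Dyck path form a set lying between $A_n$ and $(1+\frac1m)A_n$, and the theorem follows at once. Replacing lattice points by cubes is a classical device, familiar from Gauss's circle problem. It is especially effective here because rounding preserves the inequalities that define $A_n$.

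The proof is given in Section~\ref{sec:limit}. It uses only the definitions and bounded convergence, and it also gives an error bound of order $1/m$. The agreement of the two descriptions of $\mu_n$ is proved in \cite{C} by matching a Jacobian determinant with a count of preimages. In Section~\ref{sec:two} we obtain it from Fubini's theorem.

Cavey's convergence argument was already short. The larger saving is in the geometric form of the theorem, which concerns the punctual Hilbert scheme $\Hn$ of $\C^2$.

\begin{theorem}\label{intro:geo}
For every $n\ge1$, the measure $\mu_n$ is invariant under exchanging the two coordinates, and it is the Duistermaat-Heckman measure of $\Hn$.
\end{theorem}

In \cite{C}, both assertions are deduced from Theorem~\ref{intro:limit} through Mellit's proof of the compositional $(km,kn)$-shuffle conjecture \cite{M}, and a direct proof of the symmetry is posed as a problem. Another proof of the required shuffle theorem is in \cite{BHMPS}. Very recently, Hawkes \cite{Haw} proved the symmetry of $C_n^{(1)}(q,t)$ bijectively, and Baek, Hwang, La, and Yang \cite{BHLY} gave an elementary proof of the Garsia-Haiman formula for it. These two results concern $m=1$, so they do not reach the limit.

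In Section~\ref{sec:hilb} we work with $\mu_n$ itself and differentiate its Laplace transform with respect to the length of the north steps. This gives a linear differential equation in which the symmetry is visible. Classical facts about Jack polynomials and Haiman's fixed point formula \cite{Hai} then identify the measure. We do not reprove any identity for fixed $m$, and Section~\ref{sec:hilb} is not needed for Theorem~\ref{intro:limit}.

\section{Area and Dinv of $m$-Dyck Paths}

We recall the definitions from \cite{L}. An \textit{$m$-Dyck path of height $n$} runs from $(0,0)$ to $(mn,n)$ by unit north and east steps and stays weakly above the line joining these points. Number its north steps $0,\dots,n-1$, and let $mi-k_i$ be the horizontal coordinate of step $i$. We identify the path with its \textit{area vector} $k=(k_0,\dots,k_{n-1})$, so that
\[ \mathcal D_n^{(m)}=\{k\in\Z^n : k_0=0,\ \ 0\le k_i\le k_{i-1}+m \text{ for } 1\le i<n\}. \]
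Writing $z_+=\max(z,0)$, the statistics are
\[ \area_m(k)=\sum_i k_i,\qquad \dinv_m(k)=\sum_{i<j}\scr_m(k_i-k_j),\qquad
\scr_m(p)=\begin{cases}(m-|p|)_+& p\le0,\\ (m-|p-1|)_+& p\ge1.\end{cases} \]

\section{Continuous Dyck Paths and Their Measures}

\subsection{The Three Statistics}

The definitions here are those of \cite{C}. A \textit{continuous Dyck path of height $n$} runs from $(0,0)$ to $(n,n)$, weakly above the diagonal, by unit north steps and east steps of real length. If north step $i$ has horizontal coordinate $i-a_i$, we identify the path with the point $a$ of the polytope
\[ A_n=\{a\in\R^n : a_0=0,\ \ 0\le a_i\le a_{i-1}+1\text{ for }1\le i<n\}. \]
Volumes and integrals are taken in $\{0\}\times\R^{n-1}$, which for $n=1$ is a point of mass one. Put
\[ \area(a)=\sum_i a_i,\qquad \dinv(a)=\sum_{i<j}\scr(a_i-a_j),\qquad \scr(z)=(1-|z|)_+. \]

For the third statistic, let a particle traverse the path. It takes north steps instantly, and it moves east at a speed equal to the number of north steps taken during the last unit of time. Let $b_j$ be the time of north step $j$, so $b_0=0$. The \textit{bounce vector} is $b(a)=(b_0,\dots,b_{n-1})$, and $\bounce(a)=\sum_j b_j$.

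Between north steps $j-1$ and $j$, the horizontal position at time $t$ is
\[ \sum_{i<j}\min(t-b_i,1)=j-G_{(b_0,\dots,b_{j-1})}(t),\qquad\text{where}\quad G_c(t)=\sum_i(c_i+1-t)_+. \]
Thus $b_j$ is determined by
\begin{equation}\label{eq:b}
a_j=G_{(b_0,\dots,b_{j-1})}(b_j)=\sum_{i<j}\scr(b_j-b_i),\qquad b_{j-1}\le b_j\le b_{j-1}+1.
\end{equation}
There is exactly one solution. Indeed, by induction on $j$, this function $G$ decreases strictly and continuously from $a_{j-1}+1$ to $0$ on the stated interval.

\begin{definition}
The \textit{$q,t$-Catalan measure} $\mu_n$ is the image of Lebesgue measure on $A_n$ under $\pi=(\dinv,\area)$.
\end{definition}

\subsection{The Bounce Description}\label{sec:two}

Let $\sort(a)$ be the nondecreasing rearrangement of $a$. The next statement is equivalent to the measure preserving property in \cite{C}, and the deletion of the largest entry is borrowed from the count of preimages there.

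\begin{proposition}\label{prop:two}
The maps $\sort$ and $b$ send Lebesgue measure on $A_n$ to the same measure. Consequently $\mu_n$ is also the image of Lebesgue measure on $A_n$ under $(\area,\bounce)$.
\end{proposition}

\begin{proof}
We use induction, the case $n=1$ being trivial. By Fubini's theorem it suffices to show that both maps follow the same rule in passing from $n-1$ to $n$: to the vector $c$ already constructed, append an entry $\ge\max c$, the choices for which this entry is $\ge t$ having measure $G_c(t)$ for each $t\ge\max c$.

For $b$, a point of $A_n$ consists of $a'\in A_{n-1}$ and a last entry $a_{n-1}\in[0,a'_{n-2}+1]$. Let $c=b(a')$. By \eqref{eq:b}, the choices with $b_{n-1}\ge t$ fill the interval $[0,G_c(t)]$, up to a null set.

For $\sort$, ignore the null set of vectors with a repeated entry. Deleting the largest entry $u$ of $a\in A_n$ leaves some $a'\in A_{n-1}$. Conversely, inserting $u>\max a'$ just after $a'_i$ gives a point of $A_n$ exactly when $u\le a'_i+1$. The choices of $(i,u)$ with $u\ge t$ therefore have measure $\sum_i(a'_i+1-t)_+=G_c(t)$, where $c=\sort(a')$.

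Finally, $\pi=\pi\circ\sort$ because $\scr$ is even, and $(\area,\bounce)=\pi\circ b$ by \eqref{eq:b}.
\end{proof}

\section{Rounding and the Limit $m\to\infty$}\label{sec:limit}

\begin{theorem}\label{thm:main}
For every $n\ge1$ and every bounded continuous $h:\R^2\to\R$, we have $\int h\dd\nu_n^{(m)}\to\int h\dd\mu_n$ as $m\to\infty$.
\end{theorem}

\begin{proof}
Let $\pi_m=\frac1m(\dinv_m,\area_m)$, and let $Q_m$ be the set of $a\in\{0\}\times\R^{n-1}$ with $\lfloor ma\rfloor\in\mathcal D^{(m)}_n$, the floor being taken entrywise. The vectors that round to a given path form a cube of volume $m^{1-n}$, so
\[ \int h\dd\nu_n^{(m)}=\int_{Q_m}h\big(\pi_m\lfloor ma\rfloor\big)\dd a. \]
Write $k=\lfloor ma\rfloor$. Taking floors in $0\le ma_i\le ma_{i-1}+m$ gives $0\le k_i\le k_{i-1}+m$, and the latter implies $0\le ma_i\le ma_{i-1}+m+1$. Hence
\begin{equation}\label{eq:sandwich}
A_n\subseteq Q_m\subseteq(1+\tfrac1m)A_n,
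\end{equation}
and the integral over $Q_m\setminus A_n$ tends to zero. On $A_n$ we have $k/m\to a$, so $\frac1m\scr_m(k_i-k_j)\to\scr(a_i-a_j)$ and $\pi_m(k)\to\pi(a)$. By bounded convergence, the integral over $A_n$ tends to $\int_{A_n}h(\pi(a))\dd a=\int h\dd\mu_n$.
\end{proof}

This proves Theorem~\ref{intro:limit}, and by Proposition~\ref{prop:two} it does so for both descriptions of $\mu_n$. Figure~\ref{fig} shows the inclusions \eqref{eq:sandwich}.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.1]
\fill[gray!35] (0,0)--(1,0)--(1,2)--(0,1)--cycle;
\foreach \i/\top in {0/2,1/3,2/4}{\foreach \j in {0,...,\top}{\draw (\i/2,\j/2) rectangle ++(0.5,0.5);}}
\draw[dashed,thick] (0,0)--(1.5,0)--(1.5,3)--(0,1.5)--cycle;
\node[below] at (0.75,0) {$a_1$};
\node[left] at (0,0.75) {$a_2$};
\end{tikzpicture}
\caption{The polytope $A_3$ (shaded), the twelve squares of $Q_2$, and $\frac32A_3$ (dashed)}\label{fig}
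\end{figure}

\begin{corollary}
If $|h|\le1$ and $h$ is $1$-Lipschitz for the maximum norm, then
\[ \left|\int h\dd\nu_n^{(m)}-\int h\dd\mu_n\right|\le\vol(A_n)\left(\frac{n(n-1)}m+\Big(1+\frac1m\Big)^{n-1}-1\right). \]
\end{corollary}

\begin{proof}
Since $k_i-k_j$ is within $1$ of $m(a_i-a_j)$, the number $\frac1m\scr_m(k_i-k_j)$ is within $2/m$ of $\scr(a_i-a_j)$. Each $k_i/m$ with $i\ge1$ is within $1/m$ of $a_i$. So $\pi_m(k)$ is within $n(n-1)/m$ of $\pi(a)$, and \eqref{eq:sandwich} bounds the volume of $Q_m\setminus A_n$.
\end{proof}

\section{Symmetry and Hilbert Schemes}\label{sec:hilb}

We now prove Theorem~\ref{intro:geo} by computing the Laplace transform
\[ L_n(x,y)=\int_{A_n}e^{x\dinv(a)+y\area(a)}\dd a. \]
We shall use that a compactly supported measure has an entire Laplace transform, whose values on any nonempty open subset of $\R^2$ determine the measure.

\subsection{A Differential Equation}

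Fix real $x,y$. For $s>0$, call a point $u=(u_0,\dots,u_{k-1})$ of $sA_k$ a \textit{word} of length $k$, and set $u_k=0$ by convention. For a composition $\kappa=(\kappa_1,\dots,\kappa_g)$ of $n$, define
\[ W_\kappa(s)=\int_{sA_{\kappa_1}\times\dots\times sA_{\kappa_g}}E,\qquad E=e^{x\dinv_s+y\area}. \]
Here $\area$ is the sum of all $n$ entries of the $g$ words, and $\dinv_s$ is the sum of $(s-|z-z'|)_+$ over all $\binom n2$ pairs of entries $z,z'$. The weight $E$ depends only on the multiset of entries, so the order of the parts of $\kappa$ is immaterial. We have $L_n=W_{(n)}(1)$. As $s\to0$, the function $W_\kappa(s)$ tends to $1$ if $\kappa=(1^n)$ and to $0$ otherwise.

These integrals are a continuous version of the compositional refinement of Haglund, Morse, and Zabrocki \cite{HMZ}. The proof below uses the exchange of tails of Lindstr\"om, Gessel, and Viennot \cite{Li,GV}. Brackets after $\kappa$ indicate a replacement of parts.

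\begin{proposition}\label{prop:ode}
Let $\sum_k$ run over the parts of $\kappa$, and let $\sum_{k\ge l}$ run over the $\binom g2$ unordered pairs of parts, named so that $k\ge l$. Then
\begin{equation}\label{eq:ode}
\begin{split}
W_\kappa'={}&\Big(y\sum_k\binom k2+x\sum_{k\ge l}l\Big)W_\kappa+\sum_k\frac k2\sum_{0<d<k}W_{\kappa[k\to d,\,k-d]}\\
&-x\sum_{k\ge l}\frac{k-l}2\sum_{l<d<k}W_{\kappa[k,l\to d,\,k+l-d]}.
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
\textit{The moving boundary.} In each word use the coordinates $\xi_i=is-u_i$, which satisfy $0=\xi_0\le\xi_1\le\cdots$ and $\xi_i\le is$. As $s$ grows, only the facets $u_d=0$ move, and they do so at speed $d$. For a word of length $k$, this facet is $sA_d\times sA_{k-d}$. The exponent of $E$ is continuous and piecewise linear in $(s,\xi)$, so the Leibniz rule gives
\[ W'_\kappa=\sum_k\sum_{0<d<k}d\,W_{\kappa[k\to d,\,k-d]}+y\sum_k\binom k2W_\kappa+x\int E\,\partial_s\dinv_s, \]
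where $\partial_s$ is taken at fixed $\xi$. Pairing $d$ with $k-d$ replaces the coefficient $d$ by $k/2$. It remains to evaluate the last integral. We discard null sets, and so assume that entries other than the initial zeros are positive and distinct, and that no two entries differ by $s$.

\medskip
\textit{East steps.} To a word $u$ of length $k$ attach the intervals $I_i(u)=[u_i,u_{i-1}+s]$ for $1\le i\le k$. They have the same multisets of lower and of upper endpoints as the intervals $[u_i,u_i+s]$ for $0\le i<k$. The two families, taken over all words, therefore cover almost every point $z$ the same number $N(z)$ of times. For either family, the total length of the pairwise intersections is $\int\binom{N(z)}2\dd z$. For the second family this total is $\dinv_s$. Hence $\dinv_s$ is the sum of $|I_i(u)\cap I_j(v)|$ over unordered pairs of intervals, with $u=v$ allowed.

Both ends of $I_i(u)$ move at speed $i$, except that the lower end of the last interval stays at $0$. Suppose that $I_i(u)$ meets $I_j(v)$, and put
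\[ \tau=\sgn(u_{i-1}-v_{j-1}),\qquad\beta=\sgn(u_i-v_j). \]
The upper end of the intersection moves at speed $\frac{i+j}2+\frac{j-i}2\tau$. The lower end moves at speed $\frac{i+j}2-\frac{j-i}2\beta$, unless both intervals are last, in which case it is at rest and $\beta=0$. The pair thus contributes
\begin{equation}\label{eq:speed}
\tfrac12(j-i)(\tau+\beta)
\end{equation}
to $\partial_s\dinv_s$, plus $\frac{i+j}2$ if both intervals are last. Disjoint intervals contribute nothing, and they have $\tau=\beta$. We now integrate $E\sum(\tau+\beta)$, summing over the meeting pairs with a fixed value of $r=j-i\ne0$.

\medskip
\textit{Two different words.} Let $u,v$ have lengths $k\ge l$, and let $-k<r<l$. Exchange their tails:
\[ u'=(u_0,\dots,u_{i-1},v_j,\dots,v_{l-1}),\qquad v'=(v_0,\dots,v_{j-1},u_i,\dots,u_{k-1}). \]
The condition that $I_i(u)$ meets $I_j(v)$ says precisely that $u',v'$ are again words. So the exchange is a bijection onto the pairs of words of lengths $k'=l-r$ and $l'=k+r$ for which $I_i(u')$ meets $I_j(v')$. It preserves volume, $E$, and $\tau$, and it negates $\beta$. The range $1\le i\le k$, $1\le j\le l$ becomes $1\le i\le k'$, $1\le j\le l'$.

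Our sum becomes $\sum(\tau-\beta)$ for $u',v'$, and the disjoint pairs may now be included. It telescopes along the diagonal $j-i=r$ of the rectangle $[0,k']\times[0,l']$. Because $u',v'$ vanish at the ends of their index ranges and are positive in between, $\sgn(u'_i-v'_j)$ equals $-\sgn r$ at the start of this diagonal and $-\sgn(r+k-l)$ at its end. The integral is therefore
\[ \big(\sgn(r+k-l)-\sgn r\big)\,W_{\kappa[k,l\to l-r,\,k+r]}. \]
The coefficient is $2$ for $l-k<r<0$, is $1$ for $r=l-k<0$, and vanishes otherwise. Multiply by $r/2$ as in \eqref{eq:speed}, sum over $r$, and add $\frac{k+l}2W_\kappa$ for the two last intervals. With $d=l-r$, the result is
\[ l\,W_\kappa-\sum_{l<d<k}(d-l)\,W_{\kappa[k,l\to d,\,k+l-d]}. \]
Pairing $d$ with $k+l-d$ replaces $d-l$ by $(k-l)/2$. This accounts for all the remaining terms of \eqref{eq:ode}.

\medskip
\textit{A single word.} We must show that pairs with $u=v$ contribute zero. Let $u$ have length $k$, let $r>0$, and let $1\le i\le k-r$. Remove the block $(w_0,\dots,w_{r-1})=(u_i,\dots,u_{j-1})$, index it modulo $r$, and call the rest $u'$. Then $u$ is a word in which $I_i$ meets $I_j$ if and only if
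\begin{itemize}
\item $u'$ is a word, and $0\le w_p\le w_{p-1}+s$ for all $p\in\Z/r$;
\item $I_i(u')$ meets $[w_0,w_{-1}+s]$.
\end{itemize}
In these coordinates, $\tau+\beta=\sgn(u'_{i-1}-w_{-1})-\sgn(u'_i-w_0)$. This expression vanishes when the second condition fails. It thus has bounded support, and we may integrate it over the region given by the first condition alone. That region and $E$ are invariant under rotating $w$, so in the $i$th term we may replace $(w_{-1},w_0)$ by $(w_{i-1},w_i)$. The sum over $i$ then telescopes to
\[ \sgn(u'_0-w_0)-\sgn(u'_{k-r}-w_{k-r})=-1+1=0.\qedhere \]
\end{proof}

\subsection{The Symmetry}

Equation \eqref{eq:ode} is the action of the Laplace-Beltrami, or cut-and-join, operator on monomial symmetric functions. The same operator describes multiplication by $c_1(\Oo(1))$ on Hilbert schemes \cite{Le,N}. That fact suggested the equation, but we do not use it.

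\begin{theorem}\label{thm:sym}
Let $P_1,P_2,\dots$ be indeterminates, write $\partial_k=\partial/\partial P_k$, and put
\[ \mathsf D=(x+y)\sum_k\binom k2P_k\partial_k+\frac12\sum_{k,l}(k+l)P_kP_l\,\partial_{k+l}-\frac{xy}2\sum_{k,l}kl\,P_{k+l}\,\partial_k\partial_l, \]
with sums over all positive integers. Then $L_n(x,y)$ is the coefficient of $P_1^n$ in $e^{\mathsf D}P_n$. In particular $L_n(x,y)=L_n(y,x)$, so $\mu_n$ is symmetric.
\end{theorem}

\begin{proof}
By continuity we may assume $x\ne0$. Work in the space of homogeneous symmetric polynomials of degree $n$ in $z_1,\dots,z_n$, and put $P_k=-xp_k$, where $p_k=\sum_iz_i^k$. Let
\[ \Delta_{ij}=\frac{z_iz_j}{z_i-z_j}\Big(\frac\partial{\partial z_i}-\frac\partial{\partial z_j}\Big). \]
The derivation $\sum_{i<j}\Delta_{ij}$ sends $p_k$ to $\frac k2\sum_{0<d<k}p_dp_{k-d}-\binom k2p_k$. The chain rule then gives
\begin{equation}\label{eq:D}
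\mathsf D=\frac y2\sum_iz_i^2\frac{\partial^2}{\partial z_i^2}-x\sum_{i<j}\Delta_{ij}.
\end{equation}

Let $f_\kappa=(-x)^g\sum z_{i_1}^{\kappa_1}\cdots z_{i_g}^{\kappa_g}$, summed over tuples of distinct indices. As $\kappa$ runs over the partitions of $n$, these polynomials form a basis. For $k\ge l\ge0$, division by $z_i-z_j$ gives
\[ \Delta_{ij}(z_i^kz_j^l+z_i^lz_j^k)=-l(z_i^kz_j^l+z_i^lz_j^k)+(k-l)\sum_{l<d<k}z_i^dz_j^{k+l-d}. \]
Summing over $i<j$ shows that $\mathsf Df_\kappa$ is the right side of \eqref{eq:ode} with $f$ in place of $W$. The terms that split one part come from $l=0$, where the factor $-x$ in \eqref{eq:D} is absorbed by the extra part.

Hence the linear functional $\omega_s:f_\kappa\mapsto W_\kappa(s)$ satisfies $\omega_s'=\omega_s\circ\mathsf D$, and $\omega_1=\omega_0\circ e^{\mathsf D}$. Now $f_\kappa$ is $P_{\kappa_1}\cdots P_{\kappa_g}$ plus products with fewer factors, so $\omega_0$ extracts the coefficient of $P_1^n$. Since $f_{(n)}=P_n$, the formula follows.
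\end{proof}

\begin{example}
For $n=2$ we have $\mathsf DP_2=(x+y)P_2+P_1^2$ and $\mathsf DP_1^2=-xyP_2$. The eigenvalues are $x$ and $y$, and the theorem gives $L_2=(e^x-e^y)/(x-y)$. This agrees with $\int_0^1e^{x(1-a)+ya}\dd a$.
\end{example}

\subsection{The Duistermaat-Heckman Measure}

Let $\Hn$ be the projective variety of length $n$ subschemes of $\C^2$ supported at the origin, and let $\Oo(1)$ be the determinant of the tautological bundle. This line bundle is ample and equivariant for $(\C^*)^2$. Write $\sum_{u,v}g^{(m)}_{u,v}q^ut^v$ for the character of $H^0(\Hn,\Oo(m))$. The \textit{Duistermaat-Heckman measure} of $\Hn$ is the weak limit of
\[ \gamma_m=\frac1{m^{n-1}}\sum_{u,v}g^{(m)}_{u,v}\,\delta_{(u/m,\,v/m)}, \]
which exists by \cite{BP}. The section ring is finitely generated, so the $\gamma_m$ are supported in one compact set.

We need two published results. In both, products and sums marked $\lambda$ run over the cells $(i,j)$ of a partition $\lambda$ of $n$. Rows $i$ and columns $j$ are numbered from $0$, and a prime omits the cell $(0,0)$.

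The first is Haiman's fixed point formula \cite{Hai}. The equivariant Euler characteristic of $\Oo(m)$ on $\Hn$ is
\begin{equation}\label{eq:haiman}
\sum_{\lambda\vdash n}\frac{(1-q)(1-t)\,\prod_\lambda(q^jt^i)^{m+1}\,\prod'_\lambda(1-q^jt^i)\,\sum_\lambda q^jt^i}{\prod_\lambda(q^{\arm}-t^{\leg+1})(t^{\leg}-q^{\arm+1})}.
\end{equation}
By Serre vanishing, this is the character of $H^0$ for large $m$.

The second concerns the Jack polynomials $J_\lambda$ with parameter $\alpha>0$ \cite[Theorems 3.1, 5.4, and 5.8]{S}. They form an orthogonal basis for a scalar product in which the products of power sums are orthogonal and $\langle p_n,p_n\rangle=n\alpha$. They satisfy the following.
\begin{itemize}
\item $J_\lambda$ is an eigenvector of $\frac\alpha2\sum_iz_i^2\,\partial^2/\partial z_i^2+\sum_{i<j}\Delta_{ij}$ with eigenvalue $\sum_\lambda(\alpha j-i)$. (The operator in \cite{S} differs from this one by a scalar in each degree.)
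\item Setting every $p_k$ equal to $N$ sends $J_\lambda$ to $\prod_\lambda(N+\alpha j-i)$. In particular, $p_1^n$ has coefficient $1$ in $J_\lambda$, and $p_n$ has coefficient $\prod'_\lambda(\alpha j-i)$.
\item $\langle J_\lambda,J_\lambda\rangle=\prod_\lambda(\alpha\arm+\leg+1)(\alpha\arm+\leg+\alpha)$.
\end{itemize}

\begin{theorem}
For every $n\ge1$, the Duistermaat-Heckman measure of $\Hn$ is $\mu_n$.
\end{theorem}

\begin{proof}
Take $x<0<y$ and $\alpha=-y/x$. By \eqref{eq:D}, $J_\lambda$ is an eigenvector of $\mathsf D$ with eigenvalue $\sum_\lambda(xi+yj)$. By Theorem~\ref{thm:sym}, $L_n$ is $(-x)^{1-n}$ times the coefficient of $p_1^n$ in $e^{\mathsf D}p_n$. Expanding
\[ p_n=\sum_{\lambda\vdash n}\frac{n\alpha\prod'_\lambda(\alpha j-i)}{\langle J_\lambda,J_\lambda\rangle}\,J_\lambda \]
and clearing powers of $-x$, we obtain
\[ L_n(x,y)=\sum_{\lambda\vdash n}\frac{-nxy\;e^{\sum_\lambda(xi+yj)}\,\prod'_\lambda(xi+yj)}{\prod_\lambda\big(y\arm-x(\leg+1)\big)\big(y(\arm+1)-x\leg\big)}. \]
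All factors in the denominators are positive.

Now put $q=e^{y/m}$ and $t=e^{x/m}$ in \eqref{eq:haiman} and multiply by $m^{1-n}$. As $m\to\infty$, each summand tends to the corresponding summand of $L_n(x,y)$. For large $m$, this expression is the Laplace transform of $\gamma_m$ at $(y,x)$. The Laplace transform of the Duistermaat-Heckman measure at $(y,x)$ is therefore $L_n(x,y)=L_n(y,x)$. It agrees with that of $\mu_n$ on an open quadrant, so the two measures are equal.
\end{proof}

Together with Theorem~\ref{thm:sym}, this proves Theorem~\ref{intro:geo}. The symmetry is obtained here from an identity of Laplace transforms, and the argument does not produce an involution of $A_n$ exchanging area and dinv.

\end{document}
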